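\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\cH}{{\cal H}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Graviton Widths in an Arbitrary Dark Dimension\\ and a Floor for the 21-cm Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent It has been proposed that the Kaluza-Klein (KK) gravitons of a dark dimension could be identified by combining 21-cm cosmology with local photon searches. The prediction depends on the rate of decays inside the bulk, which was first treated as adjustable and has lately been estimated from two-graviton channels near threshold. We bound the complete sum over channels. For five-dimensional Einstein gravity on an interval, with any scalar potential, we prove that the tree-level width into two gravitons or into a graviton and a scalar is at most $10(1+10w+3w^2)$ times the width into photons on the more strongly coupled boundary. Here $w$ is at most twice the logarithm of the total warping, and the violation of KK number is unrestricted. We show that thin walls attain the $m^3$ growth of this bound. In smooth backgrounds we prove that the whole bulk width, including scalar and fermion pairs, is suppressed at least by a further square root of the KK level. We then derive a lower bound on the power that relic gravitons inject as $e^+e^-$ pairs at Cosmic Dawn. For a flat interval of radius $R$ and perturbative reheating at 6~MeV, it equals that of dark matter decaying at the rate $4.8\times10^{-27}~{\rm s}^{-1}\,(R/0.1~\mu{\rm m})$. The local gamma-ray spectrum fixes the same quantity, so the two-step test no longer contains an adjustable decay rate.
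\end{abstract}

\maketitle

\section{Introduction}

The dark dimension proposal~\cite{MVV} ties the small vacuum energy to one extra dimension of roughly micron size, with the Standard Model (SM) confined to a brane. The early plasma radiates Kaluza-Klein (KK) gravitons into this dimension. They could be a form of dynamical dark matter~\cite{DT} if they cascaded quickly enough to lighter modes~\cite{GMOV}. On this basis Anchordoqui, Antoniadis and L\"ust~\cite{AAL} proposed a two-step test, in which ${\rm KK}\to\gamma\gamma$ is seen once through the redshifted 21-cm line and again in nearby halos. They adjusted a free coefficient in the cascade rate to bring both signals within reach. Their benchmark has a present-day mass of 50~keV, a dark lifetime of 68~Gyr and $\Gamma_{\gamma\gamma}\simeq10^{-28}~{\rm s}^{-1}$, so it requires
\begin{equation}
\Gamma_{\rm dark}/\Gamma_{\gamma\gamma}>3\times10^{9}\,.
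\label{need}
\end{equation}
The same parametrization of the cascade was used in the data analyses of~\cite{LS,ODGV}.

Lee, Randall and Riojas~\cite{LRR} and Langhoff~\cite{Lang} have since shown that this parametrization fails. They extended a Randall-Sundrum result~\cite{dGV} to any warp factor: the width of each two-graviton channel contains the fifth power of the daughter momentum. Their sums over channels are estimates. Ref.~\cite{LRR} uses the near-threshold overlaps of a smooth background and finds a total width growing as $m^2$. Ref.~\cite{Lang} takes weak warping and a loss of at most 100 KK levels. Keeping only the SM width, it then obtains $R\lesssim0.2~\mu$m from the gamma rays of thermal relic gravitons. These estimates leave out rough backgrounds, decays far from threshold, and final states containing the radion or other bulk fields. The omissions are not obviously harmless. There are millions of open channels, light longitudinal gravitons have enhanced amplitudes, and the decay into a graviton and a scalar~\cite{dGV,Chiv} proceeds in an $s$-wave.

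Here we bound all of these contributions, and use the bounds to replace the adjustable 21-cm signal of~\cite{AAL} by a guaranteed minimum. Our tools are integration by parts and completeness, as in the sum rules for KK scattering~\cite{sumrules}. Completeness was also used in~\cite{Lang} to bound the bare overlaps. The new step is to sum the overlaps together with their singular kinematic weights, and to evaluate the bound in closed form with the Einstein equations.

The paper has two parts. In Sec.~\ref{sec:width} we derive the general bound (\ref{main}), show that its power of the mass is optimal, and obtain the stronger bound (\ref{smooth}) for smooth backgrounds. In Sec.~\ref{sec:test} we derive the floor (\ref{floor}) on energy injection at Cosmic Dawn and relate it to the local gamma-ray flux. Section~\ref{sec:concl} collects the results and their limitations.

\section{Constraints from five-dimensional gravity}
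\label{sec:width}

\subsection{Modes and Couplings}

We start from the Lagrangian $M_5^3\,[\frac12{\cal R}-\frac12\partial\phi\cdot\partial\phi-V(\phi)]$ on an interval $0\le y\le L\equiv\pi R$. The number of scalars and the potential $V$ are arbitrary. Each end carries a Gibbons-Hawking term and an arbitrary scalar potential, and the SM sits at $y=0$. Minimally coupled bulk Dirac fermions, such as right-handed neutrinos, may be present. All widths below are tree-level two-body widths.

The background is any regular, tachyon-free solution
\begin{equation}
ds^2=a^2(y)\,(\eta_{\mu\nu}dx^\mu dx^\nu+dy^2)\,,\qquad \phi=\bar\phi(y)\,,\qquad a(0)=1\,.
\end{equation}
With $\cH=a'/a$, the only background equation we need is
\begin{equation}
3(\cH^2-\cH')=\bar\phi'^{\,2}\ge0\,.
\label{nec}
\end{equation}
The inequality is the null energy condition, familiar from the holographic $c$-theorem~\cite{FGPW}. The reduced Planck mass is $\Mp^2=M_5^3\int a^3dy$, and we write
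\begin{equation}
\varrho=\frac{a^3}{\int_0^L a^3dy}\,,\qquad \av{f}=\int_0^L\varrho f\,dy\,,\qquad u(y)=\int_0^y\varrho\,d\tilde y\,.
\end{equation}

We parametrize the fluctuations by
\begin{equation}
ds^2=a^2\left(e^{2\Phi}\hat g_{\mu\nu}dx^\mu dx^\nu+e^{-4\Phi}dy^2\right),\qquad \hat g=\exp(2h/\Mp)\,,
\end{equation}
with $h_{\mu\nu}$ transverse and traceless. This combines the exponential variables of~\cite{Mald,Lang} with the longitudinal gauge, which contains all physical scalar modes and keeps the boundaries straight~\cite{scalars}. Since $\det\hat g=-1$, the Gauss-Codazzi decomposition gives the four-dimensional Lagrangian
\begin{eqnarray}
\frac{\cal L}{\Mp^2}&=&\Big\langle \tfrac12\hat{\cal R}-\tfrac12\hat g^{\mu\nu}\left(6\,\partial_\mu\Phi\partial_\nu\Phi+\partial_\mu\phi\cdot\partial_\nu\phi\right)-a^2e^{2\Phi}V\nonumber\\
&&+\;e^{6\Phi}\left[6(\cH+\Phi')^2-\tfrac12\phi'^{\,2}-\tfrac18{\rm tr}(\hat g^{-1}\hat g')^2\right]\Big\rangle\,,
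\label{lag}
\end{eqnarray}
plus boundary potentials that do not involve $h$. A decay amplitude is the cubic part of (\ref{lag}) evaluated on linearized solutions.

Every tower that we need has real profiles obeying
\begin{equation}
-F_j''-3\cH F_j'+UF_j=m_j^2F_j\,,\qquad \av{F_j\cdot F_k}=\delta_{jk}\,,
\label{tower}
\end{equation}
with either $F'=KF$ or $F=0$ at each end, where $U(y)$ and $K$ are symmetric matrices. The graviton profiles $\psi_j$ have $U=K=0$ and $\psi_0=1$. For fermions, (\ref{tower}) is the square of the Dirac equation for each rescaled chiral profile.

For the scalars we set $S=(\sigma,\delta\phi)$ with $\sigma=\sqrt6\,\Phi$. The $\mu y$ Einstein equation is ${\cal C}\equiv\Phi'+2\cH\Phi+\bar\phi'\cdot\delta\phi/3=0$, that is,
\begin{equation}
\sigma'=-v\cdot S\,,\qquad v=\left(2\cH,\sqrt{2/3}\;\bar\phi'\right),\qquad |v|^2=2(3\cH^2-\cH')\,,
\label{con}
\end{equation}
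where the last equality uses (\ref{nec}). Physical modes remain stationary points if we subtract $9\av{{\cal C}^2}$ from (\ref{lag}). The quadratic terms with $y$-derivatives then become $-\frac12S'^2+18\cH(\Phi^2)'-6\bar\phi'\cdot(\Phi\,\delta\phi)'$. Integrating the last two by parts gives (\ref{tower}). The canonically normalized profiles $S_j$, the radion included, are therefore orthonormal, in agreement with~\cite{scalars}. We will not need them to be complete.

Consider now a graviton $\psi_n$ of mass $m$ decaying into modes $j$ and $k$ of momentum $q$, and let $g_{jk}=\av{\psi_nF_j\cdot F_k}$. For two gravitons the result of~\cite{dGV,LRR,Lang}, summed over ordered pairs, is
\begin{equation}
\Gamma_{hh}=\frac12\sum_{j,k}\frac{g_{jk}^2\,q^5P}{540\pi\Mp^2\,m^2m_j^4m_k^4}\,,\qquad P=e_1^4+22e_1^2e_2+76e_2^2+90e_1e_3\,,
\label{hh0}
\end{equation}
where $e_{1,2,3}$ are the elementary symmetric polynomials in $m^2,m_j^2,m_k^2$.

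The vertex with one scalar is $-3\av{\Phi\,h'_{\mu\nu}h'^{\mu\nu}}$. Its amplitude has magnitude $\sqrt6\av{\sigma_j\psi_n'\psi_k'}/\Mp$ times the contraction of the two polarization tensors. If the daughter graviton has energy $E_k$, this contraction is $1$, $E_k/m_k$ and $(2E_k^2/m_k^2+1)/3$ for helicities $\pm2$, $\pm1$ and $0$. Multiplying the summed square by $q/(40\pi m^2)$ gives
\begin{equation}
\Gamma_{hs}=\sum_{j,k}\frac{q\,(4E_k^4+22E_k^2m_k^2+19m_k^4)}{60\pi\Mp^2\,m^2}\,Z_{jk}^2\,,\qquad Z_{jk}=\av{\sigma_j\psi_n'\zeta_k},\qquad \zeta_k\equiv\frac{\psi_k'}{m_k^2}\,.
\label{hs}
\end{equation}
The massless graviton drops out of (\ref{hh0}) and (\ref{hs}) because $\psi_0$ is constant.

Matter pairs couple through the traceless part of their stress tensor. For scalars the amplitude is $2g_{jk}\,\epsilon_{\mu\nu}q^\mu q^\nu/\Mp$. For fermions it is an overlap times one factor of $q$ and a spinor bilinear of size ${\cal O}(m)$, divided by $\Mp$. Hence
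\begin{equation}
\Gamma_{ss}=\sum_{j,k}\frac{g_{jk}^2\,q^5}{30\pi\Mp^2m^2}\,,\qquad \Gamma_{f\bar f}\le\frac{\rm const}{\Mp^2}\sum_{j,k}g_{jk}^2\,q^3\,,
\label{pairs}
\end{equation}
where the second sum includes both chiralities.

The overlaps obey an exact identity. Put $f=F_j\cdot F_k$, $d=F_j'\cdot F_k'$, $\omega=F_j\cdot F_k'-F_j'\cdot F_k$ and $\Sigma_\pm=m_j^2\pm m_k^2$. From (\ref{tower}),
\begin{eqnarray}
(\varrho\omega)'&=&\Sigma_-\varrho f\,,\qquad (\varrho f')'=\varrho\,(2d+2F_jUF_k-\Sigma_+f)\,,\nonumber\\
d'&=&-6\cH d+F_jUF_k'+F_j'UF_k-\tfrac12\Sigma_+f'-\tfrac12\Sigma_-\omega\,.
\end{eqnarray}
Integrate the first two equations against $\psi_n$ and the third against $\varrho\psi_n'$. Use $\av{\psi_n'A'}=m^2\av{\psi_nA}$, valid for any $A$, and $\omega=0$ at the ends. Eliminating $\av{\psi_nd}$ and $\av{\psi_n'\omega}$, and noting that $m^4-2m^2\Sigma_++\Sigma_-^2=4m^2q^2$, we find
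\begin{eqnarray}
4m^2q^2g_{jk}&=&12\av{\cH\psi_n'F_j'\cdot F_k'}-2\av{\psi_n'(F_jUF_k'+F_j'UF_k)}\nonumber\\
&&-\;2m^2\av{\psi_nF_jUF_k}+m^2\big[\varrho\,\psi_n(F_j\cdot F_k)'\big]_0^L\,.
\label{ident}
\end{eqnarray}
For gravitons only the first term survives, and (\ref{hh0}) becomes
\begin{equation}
\Gamma_{hh}=\sum_{j,k}\frac{qP}{120\pi\Mp^2\,m^6}\,X_{jk}^2\,,\qquad X_{jk}=\av{\cH\psi_n'\zeta_j\zeta_k}.
\label{hh}
\end{equation}

\subsection{Summing the Cascade in an Arbitrary Background}

The weights multiplying $X^2$ and $Z^2$ are now bounded. In (\ref{hs}) we have $m_k\le E_k\le m-q$, so
\begin{equation}
q\,(4E_k^4+22E_k^2m_k^2+19m_k^4)\le45\,q(m-q)^4<3.7\,m^5\,.
\label{kin1}
\end{equation}
For (\ref{hh}) set $m=1$, $s=m_j^2+m_k^2$ and $p=m_j^2m_k^2$. Since $4q^2=(1-s)^2-4p$, we have $2q\le1-s$ and $4p\le\min(s,1-s)^2$, whence $(1-s)p\le1/32$. Also
\begin{equation}
P=(1+26s+126s^2+26s^3+s^4)+p\,\big[22(1+s)^2+90(1+s)+152s+76p\big]\,.
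\end{equation}
The square bracket is below 425. Maximizing term by term, $(1-s)$ times the first parenthesis is below 29. Restoring $m$,
\begin{equation}
qP<22\,m^9\,.
\label{kin2}
\end{equation}

Next we bound the parent profile by Sonin's classical argument. The function ${\cal E}=\psi_n^2+\psi_n'^2/m^2$ satisfies ${\cal E}'=-6\cH\psi_n'^2/m^2$. By (\ref{nec}), $\cH/a$ never increases, so $\cH$ can change sign only from positive to negative. Thus ${\cal E}$ is largest at an end of the interval:
\begin{equation}
{\cal E}(y)\le\psi_*^2\equiv\max\{\psi_n^2(0),\psi_n^2(L)\}\,,\qquad \Gamma_*\equiv\frac{\psi_*^2\,m^3}{80\pi\Mp^2}\,.
\end{equation}
The two-photon width is $\Gamma_{\gamma\gamma}=\psi_n^2(0)\,m^3/(80\pi\Mp^2)$~\cite{HLZ}. So $\Gamma_*$ is the value it would take on the more strongly coupled boundary.

It remains to sum $X^2$ and $Z^2$. We extend both sums to closed channels, which can only increase them. The mode equation reads $(\varrho\zeta_k)'=-\varrho\psi_k$, with $\zeta_k=0$ at the ends. Therefore $-\varrho\zeta_k(y)$ is the $k$th expansion coefficient of the indicator function of $[0,y]$, and Parseval's identity gives
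\begin{equation}
G(y)\equiv\sum_{k\ge1}\zeta_k^2(y)=\frac{u(1-u)}{\varrho^2}\,.
\end{equation}
By (\ref{con}), $|v|^2/2=-\varrho\,(\cH/\varrho)'$. Two integrations by parts then yield
\begin{equation}
w\equiv\tfrac12\av{|v|^2G}=\int_0^L\cH\,(1-2u)\,dy=2\av{\ln a}-\ln a(0)-\ln a(L)\,.
\label{w}
\end{equation}
All derivatives of the background have disappeared. If $\Omega=\max a/\min a$ is the total warping, then $0\le w\le2\ln\Omega$.

Moving the derivative off $\psi_n$ in $X$ and $Z$, and using (\ref{con}), we get
\begin{eqnarray}
X_{jk}&=&\tfrac12\av{|v|^2\psi_n\zeta_j\zeta_k}+\av{\cH\psi_n\psi_j\zeta_k}+\av{\cH\psi_n\zeta_j\psi_k},\label{X}\\
Z_{jk}&=&\av{\psi_n\zeta_k\,v\cdot S_j}+\av{\psi_n\psi_k\sigma_j}.\label{Z}
\end{eqnarray}
We bound each term in the norm $\|X\|^2=\sum_{jk}X_{jk}^2$. At fixed $y$ the matrix $\zeta_j\zeta_k$ has norm $G(y)$, so the first term of (\ref{X}) has norm at most $\psi_*w$. By Bessel's inequality in $j$, the second has squared norm at most $\psi_*^2\av{\cH^2G}\le\psi_*^2w/2$, where we used $4\cH^2\le|v|^2$. The third is its transpose.

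In the same way, the first term of (\ref{Z}) has squared norm at most $\psi_*^2\av{|v|^2G}=2w\psi_*^2$. By Bessel's inequality in $k$, the second has squared norm at most $\psi_*^2\sum_j\av{\sigma_j^2}$. This sum over the entire scalar tower is finite because of the constraint. Indeed $\av{\sigma_j\psi_k}=\av{\sigma_j'\zeta_k}=-\av{\zeta_k\,v\cdot S_j}$ for $k\ge1$, so
\begin{equation}
\sum_j\av{\sigma_j^2}=\sum_j\av{\sigma_j}^2+\sum_{j}\sum_{k\ge1}\av{\zeta_k\,v\cdot S_j}^2\le1+2w\,.
\end{equation}
In the $s$-wave channel, all the scalars together thus count as at most $1+2w$ radions.

The triangle inequality now gives
\begin{equation}
\|X\|\le\psi_*\big(w+\sqrt{2w}\big)\,,\qquad \|Z\|\le\psi_*\big(\sqrt{2w}+\sqrt{1+2w}\big)\,.
\label{norms}
\end{equation}
With (\ref{kin1}) and (\ref{kin2}), it follows that $\Gamma_{hh}\le15(w+\sqrt{2w})^2\,\Gamma_*$ and $\Gamma_{hs}\le5(\sqrt{2w}+\sqrt{1+2w})^2\,\Gamma_*$. Using $(A+B)^2\le2A^2+2B^2$ we arrive at our main result,
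\begin{equation}
\boxed{\;\Gamma_{hh}+\Gamma_{hs}\le10\,(1+10w+3w^2)\,\Gamma_*\;}
\label{main}
\end{equation}
It holds for every KK level and every potential. The number of scalars, the number of open channels and the length scale of the inhomogeneities do not enter.

We can now test whether the cascade can satisfy (\ref{need}). If the SM lives on the more strongly coupled boundary, then $\Gamma_*=\Gamma_{\gamma\gamma}$ and one would need $w\gtrsim10^4$, that is, thousands of $e$-folds of warping. In general $(\ln{\cal E})'\le6\max(-\cH,0)$, so $\Gamma_*\le\Omega^6\,\Gamma_{\gamma\gamma}$. For $\Omega\le10$ the right side of (\ref{main}) is then below $1.2\times10^9\,\Gamma_{\gamma\gamma}$. The benchmark cascade of~\cite{AAL} is therefore impossible in every background whose warp factor varies by less than a factor of ten, however rough it is.\footnote{For modes in the WKB regime $\psi_n^2\propto a^{-3}$ at the ends. Then $\Omega^3$ replaces $\Omega^6$, and the exclusion extends to $\Omega\le90$.}

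\subsection{Thin Walls}

The power $m^3$ in (\ref{main}) cannot be lowered. Place a brane of positive tension at an interior point $y_0$, so that $\cH$ jumps by $-\kappa<0$. This is the thin limit of a scalar domain wall. Equation (\ref{hh0}) still applies~\cite{LRR}, and so does (\ref{X}), with $|v|^2/2\supset\kappa\,\delta(y-y_0)$.

Hold $j$ and $k$ fixed and let $n\to\infty$. Apart from the delta function, each term of (\ref{X}) is the $n$th expansion coefficient of a fixed square-integrable function, and so tends to zero. Meanwhile $qP/m^9\to1/2$. Keeping an arbitrarily large finite set of pairs in (\ref{hh}), we obtain
\begin{equation}
\Gamma_{hh}\ge\frac{m^3}{240\pi\Mp^2}\left[(\kappa\varrho\,G)^2\,\psi_n^2\Big|_{y_0}-o(1)\right].
\label{wall}
\end{equation}
For a centered wall in a symmetric background, $\psi_n^2(y_0)$ tends to a positive constant along the even modes. The $m^2$ law of~\cite{LRR} therefore does not extend to backgrounds with thin walls. Decays into two light, ultrarelativistic gravitons exceed it by a factor of order $mL$.

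As a check, take $a\propto(1+k|y-y_0|)^{-1}$ with $y_0=L/2$ and $kL\gg1$. At the wall $\kappa=2k$, $\varrho=k$ and $u=1/2$, so (\ref{wall}) gives $\psi_n^2(y_0)\,m^3/(960\pi\Mp^2)$. This is exactly the width into one massless real scalar on the wall, as expected if the light longitudinal gravitons carry its bending mode.

\subsection{Smooth Backgrounds}

Suppose instead that the background varies on the scale $L$, as was assumed in~\cite{AAL}. In this subsection we set $L=1$ and take $m\ge1$. The letter $C$ denotes constants that depend only on the number of bulk fields and on upper bounds for $|v|$, $|v'|$, $|U|$ and $|K|$.

Let ${\cal V}$ be the span of the modes of one tower with $m_j\le m$, and let $F\in{\cal V}$ have unit norm. Equation (\ref{tower}) gives $\av{F'^2}+\av{FUF}-[\varrho FKF]_0^1\le m^2$. Combining this with the Sobolev inequality $\sup|F|^2\le C(1+\av{F'^2}^{1/2})$, we find
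\begin{equation}
\av{F'^2}\le Cm^2\,,\qquad \sup|F|^2\le Cm\,,\qquad \dim{\cal V}\le Cm\,.
\label{band}
\end{equation}
The last bound holds because the second implies $\sum_j|F_j(y)|^2\le Cm$, which we integrate over $y$.

For matter pairs, regard the right side of (\ref{ident}) as a bilinear form on ${\cal V}$. By (\ref{band}) its operator norm is at most $C\psi_*m^3$ and its rank is at most $Cm$. The form $g_{jk}$ has operator norm at most $\psi_*$. Hence
\begin{equation}
\sum q^4g_{jk}^2\le C\psi_*^2m^3\,,\qquad \sum g_{jk}^2\le C\psi_*^2m\,,\qquad \sum q^3g_{jk}^2\le C\psi_*^2m^{5/2}\,,
\end{equation}
where the third bound follows from the first two by H\"older's inequality. Inserting these in (\ref{pairs}) gives $\Gamma_{ss}\le C\Gamma_*/m$ and $\Gamma_{f\bar f}\le C\Gamma_*/\sqrt m$.

For the graviton channels, let $f$ now be any test function that vanishes at the Dirichlet ends of the tower. Integration by parts gives
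\begin{equation}
(m^2-m_j^2)\av{\psi_nF_j\cdot f}=\av{(\psi_n'F_j-\psi_nF_j')\cdot f'}-\av{\psi_nF_jUf}+\big[\varrho\,\psi_nf\cdot F_j'\big]_0^1\,.
\end{equation}
By (\ref{band}), the right side is a linear functional on ${\cal V}$ of norm at most $Cm\psi_*\av{f^2+f'^2}^{1/2}$. Since $q\le m-m_j\le(m^2-m_j^2)/m$,
\begin{equation}
\sum_jq^2\av{\psi_nF_j\cdot f}^2\le C\psi_*^2\av{f^2+f'^2}.
\label{quasi}
\end{equation}

Every term in (\ref{X}) and (\ref{Z}) is of this form. Up to transposition, the pairs $(F,f)$ are $(m_j\zeta_j,|v|^2\zeta_k/2)$, $(\psi_j,\cH\zeta_k)$, $(S_j,v\zeta_k)$ and $(\psi_k,\sigma_j)$. In the first pair, $m_j\zeta_j$ is a Dirichlet tower with $U=-3\cH'$, and the leftover factor obeys $m_j^{-2}\le\av{G}\le C$. In each case $\av{f^2+f'^2}\le C$, because $\zeta_k'=-3\cH\zeta_k-\psi_k$ and $\sigma_j'=-v\cdot S_j$.

The index carried by $f$ takes at most $Cm$ values, so (\ref{quasi}) gives $\sum q^2X_{jk}^2\le C\psi_*^2m$. The Cauchy-Schwarz inequality and (\ref{norms}) then give $\sum qX_{jk}^2\le C\psi_*^2\sqrt m$. The same holds for $Z$. Substituting in (\ref{hs}) and (\ref{hh}), and restoring $L$, we conclude that
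\begin{equation}
\Gamma_{hh}+\Gamma_{hs}+\Gamma_{ss}+\Gamma_{f\bar f}\le\frac{C}{\sqrt{mL}}\;\Gamma_*\,.
\label{smooth}
\end{equation}
We have not evaluated $C$, and we do not claim that this exponent is optimal. The bound shows that in any fixed smooth background the branching fraction into the SM tends to one at high KK level. The modes relevant below have $mL\gtrsim10^7$.

\section{Two-Step Test Without a Cascade}
\label{sec:test}

With the bulk widths under control, both steps of the test can be computed from the thermal relic gravitons. These need not be the dark matter. Their gamma rays were studied in~\cite{HS,Hann,Lang}, and the importance of production during reheating was pointed out in~\cite{Hann}. We first bound from below the energy they release at high redshift, and then connect it to the local signal.

\subsection{A Floor on Energy Injection at Cosmic Dawn}

At high level the WKB profiles are $\psi_n\simeq(2/L\varrho)^{1/2}\cos m_ny$, with $m_n\simeq n/R$. Therefore
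\begin{equation}
\Gamma_{\gamma\gamma}=\gamma m^3\,,\qquad \gamma=\frac{\nu}{40\pi\Mp^2}=2.04\times10^{-15}\,\nu~{\rm s}^{-1}\,{\rm GeV}^{-3}\,,\qquad \nu=\frac1L\int_0^La^3dy\,.
\end{equation}
A flat interval has $\nu=1$. The widths into $e^+e^-$ and into neutrinos are $\Gamma_{\gamma\gamma}/2$ and $3\Gamma_{\gamma\gamma}/4$~\cite{HLZ,HS}. Muons and pointlike pions add at most $3\Gamma_{\gamma\gamma}/4$. Up to masses of several hundred MeV we may thus write $\Gamma_{\rm tot}\le B\,\Gamma_{\gamma\gamma}$ with $B=3+\xi$. Here $\xi$ bounds the ratio of all non-SM widths to $\Gamma_{\gamma\gamma}$. Under the conditions of (\ref{smooth}) it is of order $(mL)^{-1/2}$ or less.

A graviton emits a mean power $m\Gamma_{e^+e^-}$ in pairs, whatever its velocity. If $N_n$ is the number density of mode $n$, the quantity to compare with a dark matter decay rate is
\begin{equation}
\Gamma_{\rm inj}(t)=\frac1{\rho_{\rm DM}}\sum_nN_n\,m_n\,\Gamma_{e^+e^-}(m_n)\,.
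\end{equation}

At temperature $T$, inverse decays of photons, electrons and neutrinos populate each mode at the rate $5(9\gamma m^3/4)\,m^2TK_1(m/T)/(2\pi^2)$ per unit volume. Other production processes only add to this. We use Boltzmann statistics and $g_*=10.75$. Both are good to a few per cent here, since we will keep only $T\le18$~MeV and the typical mass is about $9T$. Multiplying by $m\Gamma_{e^+e^-}$ and integrating with the measure $R\,dm$ gives the source
\begin{equation}
Q(T)=\frac{45\,I_9}{16\pi^2}\,R\,\gamma^2\,T^{11}\,,\qquad I_p=\int_0^\infty x^pK_1(x)\,dx=2^{p-1}\,\Gamma\!\left(\frac p2\right)\Gamma\!\left(\frac p2+1\right).
\end{equation}

Suppose first that a radiation era began suddenly at $T_{\rm RH}$, with entropy density $s$ and expansion rate $H_{\rm rad}$. Ignoring later decays, $\Gamma_{\rm inj}$ would equal
\begin{equation}
\Gamma_0=\frac{1}{(\rho_{\rm DM}/s)_0}\,\frac{Q}{6sH_{\rm rad}}\bigg|_{T_{\rm RH}}=5.2\times10^{-28}~{\rm s}^{-1}\;\nu^2\left(\frac{R}{0.1~\mu{\rm m}}\right)\left(\frac{T_{\rm RH}}{6~{\rm MeV}}\right)^6,
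\end{equation}
where $(\rho_{\rm DM}/s)_0=0.437$~eV.\footnote{With $\psi_n^2(0)$ set to 1, the same production rate gives a dark matter fraction of $1.3\times10^{-6}$ for $T_{\rm RH}=5$~MeV and $1/R=5$~meV. This is the value quoted in Eq.~(28) of~\cite{Lang}.}

Reheating is not sudden, however. Let it result from the decay into SM fields of a nonrelativistic particle $\chi$, and define $T_{\rm RH}$ by $\Gamma_\chi=3H_{\rm rad}(T_{\rm RH})$. Cosmological data then require $T_{\rm RH}\ge5.96$~MeV~\cite{Barb}. We assume that $\chi$ dominates from a time much earlier than $1/(20\Gamma_\chi)$, which we take as $t=0$. Put $x=\Gamma_\chi t$ and $\theta=T/T_{\rm RH}$, and normalize the scale factor $b$ by $\rho_\chi=3\Mp^2\Gamma_\chi^2e^{-x}/b^3$. The evolution equations are
\begin{equation}
\frac{d(b\theta)^4}{dx}=9\,b\,e^{-x}\,,\qquad \left(\frac{d\ln b}{dx}\right)^2=\frac{e^{-x}}{b^3}+\frac{\theta^4}{9}\,.
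\label{reh}
\end{equation}
Dividing the accumulated source by the final entropy, we have at a late time $t$
\begin{equation}
\frac{\Gamma_{\rm inj}(t)}{\Gamma_0}=\frac{2}{(b\theta)^3_\infty}\int_0^\infty dx\;b^3\theta^{11}\,{\cal S}\,,\qquad {\cal S}\ge\exp\left(-\frac{I_{12}}{I_9}\,B\gamma\,T_{\rm RH}^3\theta^3\,t\right).
\label{inj}
\end{equation}
Here ${\cal S}$ is the survival probability averaged with the weight $m^9K_1(m/T)$. The bound on it is Jensen's inequality, and $I_{12}/I_9\simeq1135$.

There is no need to solve (\ref{reh}). Because the pressure is non-negative, $b\le(3x/2)^{2/3}$ and $d\ln b/d\ln x\le2/3$. The first equation of (\ref{reh}) and Jensen's inequality then give
\begin{eqnarray}
b^3\theta^4&\ge&9\int_0^x(\tilde x/x)^{2/3}e^{-\tilde x}\,d\tilde x\ \ge\ \tfrac{27}{5}\,x\,e^{-5x/8}\,,\nonumber\\
(b\theta)^4_\infty&\le&9\,(3/2)^{2/3}\,\Gamma(5/3)\,.
\end{eqnarray}
It follows that $(b\theta)_\infty^3<5.9$ and
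\begin{equation}
b^3\theta^{11}=(b^3\theta^4)^{11/4}\,b^{-21/4}>24.9\;x^{-3/4}e^{-55x/32}\,.
\end{equation}
Since $b$ increases, radiation makes up at most a fraction $1-e^{-x}\le x$ of the energy density. Together with $d\ln b/dx\le2/(3x)$, this gives $\theta^4\le4/x$.

We now discard the range $x<1/20$ in (\ref{inj}), so that $\theta<3$. Two incomplete gamma functions remain,
\begin{equation}
\int_{1/20}^\infty x^{-3/4}e^{-55x/32}dx\simeq1.307\,,\qquad \int_{1/20}^\infty x^{-3/2}e^{-55x/32}dx\simeq5.05\,.
\end{equation}
The first fixes the normalization. Their ratio fixes the mean of $x^{-3/4}$ when Jensen's inequality is applied once more to ${\cal S}$. The result is
\begin{equation}
\boxed{\;\Gamma_{\rm inj}(t)\ge11\,\Gamma_0\,\exp\left[-0.056\,\nu B\left(\frac{T_{\rm RH}}{6~{\rm MeV}}\right)^3\frac{t}{10^{16}~{\rm s}}\right]\;}
\label{floor}
\end{equation}
The time $10^{16}$~s corresponds to $z\simeq13$. For $\nu=1$, $\xi\ll1$ and $T_{\rm RH}=6$~MeV, throughout the Dark Ages and down to this redshift,
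\begin{equation}
\Gamma_{\rm inj}\ge4.8\times10^{-27}~{\rm s}^{-1}\left(\frac{R}{0.1~\mu{\rm m}}\right).
\label{number}
\end{equation}
The unevaluated constant in (\ref{smooth}) matters little, since even $\xi=10$ lowers this number by less than a factor of two.

Present cosmological limits on the lifetime of dark matter decaying into $e^+e^-$ are of order $10^{25}$~s. Forecasts for the 21-cm power spectrum measured by HERA improve on them by up to two or three orders of magnitude, depending on the first galaxies, and make it the leading probe of this channel below about 2~GeV~\cite{Facc,Sun}. Taking $10^{27}$~s as a representative reach, (\ref{number}) is accessible for $R\gtrsim0.02~\mu$m. This is ten times smaller than the gamma-ray limit of~\cite{Lang} and the strongest neutrino limit on $R$ quoted in~\cite{AAL}. The reach is only indicative, because the forecasts assume a single mass and the deposition efficiency depends on the mass.

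\subsection{Gamma Rays from the Local Universe}

The relic gravitons are cold and fall into halos with the dark matter. A mode of mass $m$ yields photons of energy $E=m/2$. A photon intensity $dI/dE$, observed along a dark matter column density $D$, measures the power $\ell(E)=(4\pi E/D)\,dI/dE$ emitted per unit dark matter mass.

When (\ref{smooth}) applies, the modes do not feed one another, and each population can be evolved back from the present time $t_0$. Since $\Gamma_{e^+e^-}=\Gamma_{\gamma\gamma}/2$,
\begin{equation}
\Gamma_{\rm inj}(t)=\frac12\int dE\;\ell(E)\,e^{\Gamma_{\rm tot}(2E)\,(t_0-t)}\,.
\label{closure}
\end{equation}
Below the muon threshold the exponent is $(E/E_c)^3(1-t/t_0)$, where
\begin{equation}
E_c=(18\gamma t_0)^{-1/3}\simeq40\,\nu^{-1/3}~{\rm MeV}\,.
\end{equation}
Neither $R$ nor the thermal history appears in (\ref{closure}). Its integrand is positive, so a graviton signal in any gamma-ray band implies a minimum injection at Cosmic Dawn. A 21-cm limit below that minimum would rule out the graviton interpretation.

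\subsection{Recapitulation}

In a smooth dark dimension the two-step test survives, with different signals. The high-redshift step is the injection of $e^+e^-$ pairs by gravitons of tens to hundreds of MeV, with the minimum strength (\ref{floor}). The local step is a gamma-ray continuum damped above $E_c$. For a flat interval the two are related by (\ref{closure}) through Newton's constant and the age of the Universe alone.

\section{Conclusions}
\label{sec:concl}

We first bounded the rate at which a KK graviton can move down its tower. The bound (\ref{main}) includes all two-graviton and graviton-scalar channels in any regular background of Einstein gravity with scalars on an interval. It turns the estimates of~\cite{LRR,Lang} against a fast cascade into an inequality that needs no assumption about KK number violation. Thin walls show that its growth with mass is optimal. In smooth backgrounds, (\ref{smooth}) justifies the neglect of bulk decays in~\cite{Lang}, including those into scalar and fermion pairs.

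We then rebuilt the test of~\cite{AAL}. There, a 21-cm signal was possible for a chosen cascade rate. Here it has a lower bound set by the geometry and the reheating temperature, and it is tied to the local flux by (\ref{closure}).

Several questions remain open. A fast cascade is not excluded when the warping is strong and the SM sits on the weakly coupled boundary, and Ref.~\cite{LRR} reports that warping leaves some room for one. Hidden brane fields, bulk gauge fields and matter pairs in rough backgrounds are not covered by (\ref{smooth}). They enter (\ref{floor}) through $\xi$, and enough of them would remove the floor. Higher-derivative operators and brane curvature terms lie outside our action. Finally, we have neither computed the 21-cm power spectrum nor refitted the gamma-ray data, so we claim no new observational limit on $R$. Production during reheating also raises the gamma-ray flux, and a joint fit may well exclude part of the range $0.02$--$0.2~\mu$m with existing data.

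\end{document}
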